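\documentclass[amsmath,amssymb,aps,nofootinbib,notitlepage]{revtex4-2}
\usepackage{bm}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\bL}{\bm{\Lambda}}

\begin{document}

\title{Dynamical fermionization of the one-dimensional Bose-Fermi mixture at arbitrary repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When an integrable gas expands in one dimension, its total momentum distribution approaches the distribution of its rapidities. In a mixture this does not determine which component carries a given momentum, because at finite coupling the components exchange momenta in collisions. We determine the asymptotic bosonic and fermionic momentum distributions of the integrable Bose-Fermi mixture for every repulsive coupling, every boson fraction and every shape of a slowly varying trap. The result is a closed formula in terms of the two root densities of the nested Bethe ansatz. We prove it for the ground state in the thermodynamic limit, without assuming the local density approximation or hydrodynamics. In a harmonic trap the asymptotic momentum distribution is known to reproduce the initial density profile when the particles are impenetrable. We show that this fails at every finite coupling. A uniform mixture released from a box partially separates in momentum space. The derivation uses an exact isometric embedding of the mixture into two species of free fermions.
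\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Expansion along a one-dimensional waveguide turns the conserved quantities of an integrable gas into measurable momenta \cite{Suth}. The best known example is dynamical fermionization (DF): impenetrable bosons released from a harmonic trap acquire the momentum distribution of trapped free fermions. The effect was predicted in \cite{RM,MG} and observed in \cite{Wilson}.

Multi-component gases are well understood at infinite repulsion, where the ordering of the components cannot change. DF was established for spinor gases at zero \cite{Alam} and finite \cite{PatuT} temperature, and for the Bose-Fermi mixture (BFM) by P\^{a}\c{t}u \cite{Patu} (see also \cite{Fang}). Ref.~\cite{Patu}, our starting point, shows that after release from a harmonic trap the momentum distribution of each component takes the shape of its initial density. For the state considered there, with $M$ bosons among $N$ particles, the bosons receive the same fraction $M/N$ of every momentum.

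At finite repulsion the \emph{total} asymptotic distribution is the rapidity distribution. It was evaluated in the local density approximation (LDA) for the Lieb-Liniger gas in \cite{CGK} and for spinor gases by P\^{a}\c{t}u and Aupetit-Diallo \cite{PAD}, who point out that their argument extends to the BFM. Lattice fermions were studied numerically and by approximate Bethe ansatz methods in \cite{Bolech,Mei}. Generalized hydrodynamics (GHD) \cite{CDY,BCNF} has been applied to the BFM \cite{Wang} and to spin-$1/2$ fermions \cite{Scopa}. To our knowledge, no formula has been given for the asymptotic distributions of the \emph{individual} components at finite repulsion.

In this article we obtain such a formula for the BFM. For every coupling $0<c<\infty$ and every trap shape we prove that, in the thermodynamic limit: (0) the ground-state energy and total density are given by the LDA of Imambekov and Demler \cite{ID}; (1) the total asymptotic momentum distribution is the local rapidity density integrated over the trap; and (2) it is shared between the bosons and the fermions according to Eq.~(\ref{main}). Properties (0) and (1) were expected from \cite{ID,PAD}. Property (2) is the main result. It gives the shape identity of \cite{Alam,Patu} in the limit $c\to\infty$, and we show that this identity fails at every finite $c$.

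The derivation uses several known ideas. The coordinates in which the quasiparticles move freely are those of the geometric formulation of GHD \cite{DSY}, and their relation to Bethe wave packets was proposed for the Lieb-Liniger gas in \cite{DH}. The Pauli principle is imposed on phase-space distributions as in \cite{FLS}. The Hardy-space identity (\ref{proj}) is classical \cite{GMR}.

The article is organized as follows. Section~\ref{s2} describes the model and Sec.~\ref{s3} states the result. The free-fermion representation is constructed in Sec.~\ref{s4} and applied to the expansion in Sec.~\ref{s5}. The proof is completed in Sec.~\ref{s6}. Special cases are treated in Sec.~\ref{s7} and the conclusions are in Sec.~\ref{s8}. Four appendices contain the remaining technical steps.

\section{Model and eigenstates}\label{s2}

We consider $M$ bosons and $N-M$ spinless fermions with equal masses and equal Bose-Bose and Bose-Fermi couplings. In units $\hbar=2m=1$ the trapped and released Hamiltonians are
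\be
H_L=H+\sum_{j=1}^N V(x_j/L)\, ,\qquad H=-\sum_{j=1}^N\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j)\, ,\qquad 0<c<\infty\, .
\ee
The potential $V\ge0$ is continuous on a closed interval $\Omega$. There is a hard wall at each finite end of $\Omega$, and $V\to\infty$ at each infinite end. Examples are the harmonic trap ($V=x^2$, $\Omega=\mathbb R$), the box ($V=0$, $\Omega=[0,1]$) and traps with several wells. The thermodynamic limit is
\be\label{tl}
L\to\infty\, ,\qquad N/L\to\nu\, ,\qquad M/L\to\nu_B\, ,\qquad 0<\nu_B<\nu\, ,
\ee
at fixed $c$ and $V$. The letter $C$ denotes positive constants independent of $L$.

A state is determined by its amplitudes $\Psi_{\bmm}(\bx)$ in the wedge $W=\{x_1<\dots<x_N\}$, where $\bmm=(m_1<\dots<m_M)$ lists the places occupied by bosons. We normalize $\sum_{\bmm}\int_W|\Psi_{\bmm}|^2=1$ and regard $\Psi=\sum_{\bmm}\Psi_{\bmm}e_{\bmm}$, with $e_{\bmm}=e_{m_1}\wedge\dots\wedge e_{m_M}$, as a vector in $\bigwedge^M\mathbb C^N$. As in \cite{Patu}, Bose and Fermi fields are taken to anticommute. The exchange of the particles in places $j$ and $j+1$ then acts as $2E_j-1$, where $E_j$ is the occupation number of the orbital $(e_j-e_{j+1})/\sqrt2$. The interaction is equivalent to
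\be\label{bc}
(1-E_j)\Psi=0\, ,\qquad(\partial_{j+1}-\partial_j-c)E_j\Psi=0\qquad\mbox{at }x_j=x_{j+1}\, .
\ee

We write $\Theta$ for the Heaviside function, $[f]_+=\max(f,0)$, and
\be
K(k)=\frac1{2\pi}\frac{c}{k^2+c^2/4}\, ,\qquad\theta(k)=2\arctan\frac{2k}c\, ,\qquad\beta(k)=\frac{k-ic/2}{k+ic/2}=-e^{i\theta(k)}\, ,
\ee
so that $\theta'=2\pi K$ and $\int K=1$. A star denotes convolution in the rapidity variable. The nested Bethe wavefunctions \cite{LY,ID} can be written as
\begin{align}
\chi_{\bmm}(\bx|\bk,\bL)&=\sum_{P\in S_N}(-1)^Pe^{-i(P\bk)\cdot\bx}\det_M\left[\varphi_{m_a}(\Lambda_b|P\bk)\right]\, ,\label{chi}\\
\varphi_j(\Lambda|\bk)&=\sqrt{\frac c{2\pi}}\,\frac1{k_j-\Lambda+ic/2}\prod_{l<j}\beta(k_l-\Lambda)\, ,
\end{align}
with $P\bk=(k_{P_1},\dots,k_{P_N})$. They solve $H\chi=\bk^2\chi$ for all real $\bk$ and $\bL$. To check this, note that the functions
\be\label{sym}
\varphi_l\ \ (l\ne j,j+1)\, ,\qquad\varphi_j+\varphi_{j+1}\, ,\qquad\frac{\varphi_j-\varphi_{j+1}}{k_{j+1}-k_j+ic}
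\ee
are symmetric in $k_j$ and $k_{j+1}$. Pair the terms of (\ref{chi}) that differ by the exchange of $P_j$ and $P_{j+1}$, and set $q=k_{P_{j+1}}-k_{P_j}$. Their $(1-E_j)$ parts cancel at contact. Their $E_j$ parts contain the factor $q+ic$, which the operator in (\ref{bc}) turns into the even function $-i(q^2+c^2)$, so these cancel too.

\section{Analytical formulae for the asymptotic momentum distributions}\label{s3}

For parameters $\mu$ and $h\ge0$ and each $x\in\Omega$, let $u_x,v_x$ be the bounded solution of
\be\label{dressed}
u_x(k)=\left[\mu-V(x)-k^2+(K*v_x)(k)\right]_+\, ,\qquad v_x(\Lambda)=\left[(K*u_x)(\Lambda)-h\right]_+\, .
\ee
These are the zero-temperature dressed energy equations \cite{Yin}. The function $u_x$ is positive for $|k|<Q(x)$ and $v_x$ is positive for $|\Lambda|<A(x)$; either interval may be empty. The local root densities solve the Lai-Yang equations \cite{LY}
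\be\label{ly}
\rho_x(k)=\Theta(Q(x)-|k|)\left[\frac1{2\pi}+(K*\sigma_x)(k)\right]\, ,\qquad\sigma_x(\Lambda)=\Theta(A(x)-|\Lambda|)\,(K*\rho_x)(\Lambda)\, .
\ee
We put $\bar\rho(x)=\int\rho_x\,dk$ and $\bar\sigma(x)=\int\sigma_x\,d\Lambda$, and choose $\mu$ and $h$ so that $\int\bar\rho\,dx=\nu$ and $\int\bar\sigma\,dx=\nu_B$. Appendix~\ref{aB} shows that this is possible, that $h>0$, and that the resulting $\rho$ and $\sigma$ are unique. Define
\begin{align}
g(p)&=\int\rho_x(p)\,dx\, ,&e&=\iint\left[k^2+V(x)\right]\rho_x(k)\,dk\,dx\, ,\\
T(x,\Lambda)&=2\pi\int_{x'<x}(K*\rho_{x'})(\Lambda)\,dx'\, ,&\tau(p,\Lambda)&=2\pi\int_{-\infty}^pK(k-\Lambda)g(k)\,dk\, .
\end{align}
For fixed $\Lambda$ the functions $T$ and $\tau$ increase continuously from $0$ to the same value. The equation
\be\label{match}
T(X,\Lambda)=\tau(p,\Lambda)
\ee
therefore assigns a point $X(p,\Lambda)$ of the trap to the momentum $p$. The point is unique except for a set of $p$ that has zero weight with respect to $g$. Finally, define
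\be\label{main}
\boxed{\ g_B(p)=g(p)\int d\Lambda\,K(p-\Lambda)\,\Theta\big(A(X(p,\Lambda))-|\Lambda|\big)\, ,\qquad g_F(p)=g(p)-g_B(p)\, .\ }
\ee

Let $n_B(p,t)$ and $n_F(p,t)$ be the momentum distributions in the state $e^{-iHt}\Psi$, normalized to $M$ and $N-M$. Let $E_0(L)$ be the ground-state energy of $H_L$.

\medskip
\textbf{Theorem.} \textit{Let $\Psi$ be a ground state of $H_L$, or any normalized state with $\langle H_L\rangle=E_0(L)+o(L)$. As $t\to\infty$, the distributions $n_\alpha(p,t)$, $\alpha\in\{B,F\}$, converge in $L^1(\mathbb R)$ to limits $n_\alpha^L(p)$. In the thermodynamic limit (\ref{tl}) we have $E_0(L)/L\to e$ and}
\be\label{thm}
\frac1L\int_{-\infty}^pn^L_\alpha(k)\,dk\ \longrightarrow\ \int_{-\infty}^pg_\alpha(k)\,dk\qquad\mbox{\textit{for every }}p\in\mathbb R\, .
\ee

For the box and the harmonic trap the limit $t\to\infty$ need not be taken first: any expansion time with $t/L\to\infty$ gives the same result (Appendix~\ref{aD}).

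Equation~(\ref{match}) has a simple meaning. The number of pseudo-spin levels with rapidity near $\Lambda$ to the left of $x$ is proportional to $T(x,\Lambda)$. After the expansion the particles are ordered by momentum, and $\tau(p,\Lambda)$ counts the levels to the left of $p$. For each $\Lambda$ the sequence of filled and empty levels is preserved. At $c=\infty$ the map $X$ is independent of $\Lambda$, which is the frozen pseudo-spin chain of \cite{Alam,Patu}. At finite $c$ each $\Lambda$ has its own map.

\section{Free-fermion representation of the wavefunctions}\label{s4}

\subsection{The transform}

The usual Bethe ansatz restricts $\bL$ to the solutions of algebraic equations. Here we keep it as a continuous variable. On $L^2(\mathbb R,d\Lambda)$ let $\hat s=(i/L)\partial_\Lambda$. Then $\Theta(\hat s)$ projects on the Hardy space of the lower half-plane. Multiplication by $\beta(k_1-\Lambda)$ maps this space isometrically onto the functions that vanish at $\Lambda=k_1-ic/2$. By Cauchy's formula their orthogonal complement is spanned by the unit vector $\varphi_1$. Iterating, we find that $\varphi_1,\dots,\varphi_N$ are orthonormal (they are a Takenaka-Malmquist system \cite{GMR}) and that
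\be\label{proj}
\sum_{j\le r}|\varphi_j\rangle\langle\varphi_j|=\Theta(\hat s)-\mathcal B_r\Theta(\hat s)\mathcal B_r^{-1}=\Theta(\hat s)-\Theta\Big(\hat s-\frac{2\pi}L\sum_{j\le r}K(k_j-\Lambda)\Big)\, ,
\ee
where $\mathcal B_r=\prod_{j\le r}\beta(k_j-\Lambda)$. Hence the map
\be
\mathcal J(\bk):\ e_{\bmm}\mapsto\frac1{\sqrt{M!}}\det_M\left[\varphi_{m_a}(\Lambda_b|\bk)\right]
\ee
is an isometry from $\bigwedge^M\mathbb C^N$ into $L^2(\mathbb R^M)$. By (\ref{proj}) with $r=N$, its range does not depend on the order of the $k_j$.

Let $\hat\Psi(\bk)=(2\pi)^{-N/2}\int_We^{-i\bk\cdot\bx}\Psi(\bx)\,d\bx$ and define
\be\label{F}
F(\bk,\cdot)=\frac1{\sqrt{N!}}\sum_{P\in S_N}(-1)^P\mathcal J(P\bk)\hat\Psi(P\bk)\, .
\ee
The function $F(\bk,\bL)$ is antisymmetric in $\bk$ and in $\bL$. It describes $N$ charge fermions and $M$ pseudo-spin fermions, and it has the following properties.

(a) \textit{The map $\Psi\mapsto F$ is an isometry into $L^2(\mathbb R^{N+M})$.} This is proved in Appendix~\ref{aA}.

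(b) \textit{It transforms $H$ into multiplication by $\bk^2$.} Indeed, $F$ is a constant multiple of $\sum_{\bmm}\int_W\chi_{\bmm}\Psi_{\bmm}\,d\bx$. Green's formula and (\ref{bc}) give the claim for compactly supported $\Psi$ in the domain of $H$, and these functions form a core.

(c) \textit{If $n^L(k)$ is the one-body density of the $k_j$ in $F$, the one-body density of the $\Lambda_a$ is at most $K*n^L$.} For fixed $\bk$ the pseudo-spin fermions lie in the span of the $\varphi_j$. By the Pauli principle their density is at most $\sum_j|\varphi_j(\Lambda)|^2=\sum_jK(k_j-\Lambda)$.

\subsection{The phase-space distribution}

Put $d=N+M$ and $\kappa=(\bk,\bL)$, and let $z=(\bm y,\bm s)$ be the conjugate coordinates in units of $L$. With the coherent states
\be
G_{\kappa,z}(\kappa')=(L/\pi)^{d/4}e^{-L(\kappa'-\kappa)^2/2-iL\kappa'\cdot z}
\ee
we form the Husimi probability measure $d\mathbb P=(L/2\pi)^d|\langle G_{\kappa,z}|F\rangle|^2d\kappa\,dz$. Its $\kappa$ marginal is $|F|^2$ smeared by independent Gaussians of variance $1/(2L)$.

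\textit{Pauli principle.} Let $N_D$ be the number of points $(y_j,k_j)$ in a rectangle $D$ of area $|D|$. Fermionic annihilation operators have norm one, so
\[
\mathbb E\,[N_D(N_D-1)\cdots(N_D-r+1)]\le(L|D|/2\pi)^r\, .
\]
The probability that $N_D>(1+\delta)L|D|/2\pi$ is thus at most $(1+\delta)^{-r}+o(1)$ for every $r$, and it tends to zero. The same holds for the points $(s_a,\Lambda_a)$. A diagonal argument over rational rectangles gives events $\mathcal P_L$ with $\mathbb P(\mathcal P_L)\to1$ such that, for both species,
\be\label{pauli}
\limsup_{L\to\infty}\ \sup_{\mathcal P_L}\frac{N_D}L\le\frac{|D|}{2\pi}\, .
\ee
By covering, (\ref{pauli}) holds for every compact set $D$.

\textit{Relation to the positions of the atoms.} For $x_1\le\dots\le x_N$ in $\Omega$ and a set of places $\bmm$, define $Z(\kappa,\bx,\bmm)=(Y_1,\dots,Y_N,T_1,\dots,T_M)$ by
\be\label{Z}
Y_j=x_j-\frac{2\pi}L\sum_{a:\,m_a>j}K(k_j-\Lambda_a)\, ,\qquad T_a=\frac{2\pi}L\sum_{j<m_a}K(k_j-\Lambda_a)\, .
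\ee
We call $(\bx,\bmm)$ a \emph{preimage} of $(\kappa,z)$ if, after some relabeling within each species, the Euclidean distance $|z-Z(\kappa,\bx,\bmm)|$ is at most $L^{1/4}$. Let $U(\kappa,z)$ be the minimum of $L^{-1}\sum_jV(x_j)$ over all preimages, with $U=\infty$ if there is none.

\medskip
\textbf{Lemma 1.} \textit{If $\langle H_L\rangle=O(L)$, then uniformly in $U_0\ge0$}
\be\label{lem1}
\mathbb P(U>U_0)\le\Big\langle\Psi\Big|\Theta\Big(\frac1L\sum_jV(x_j/L)-U_0\Big)\Big|\Psi\Big\rangle+o(1)\, .
\ee

\textit{Proof.} By (b), the expected number of $k_j$ with $|k_j|>L^2/4$ is $O(L^{-3})$. By (c), the expected number of $\Lambda_a$ with $|\Lambda_a|>L^2/2$ is then $O(L^{-1})$. So it suffices to consider the event $\mathcal A=\{U>U_0,\ \max_i|\kappa_i|\le L^2\}$.

Split $\Psi=\Psi'+\Psi''$, where $\Psi'$ is the part with $L^{-1}\sum_jV(x_j/L)\le U_0$, and let $F'$ be the transform of $\Psi'$. By (a) and the triangle inequality,
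\be\label{tri}
\mathbb P(\mathcal A)^{1/2}\le\|\Psi''\|+\Big[(L/2\pi)^d\int_{\mathcal A}|\langle G_{\kappa,z}|F'\rangle|^2d\kappa\,dz\Big]^{1/2}\, .
\ee
We show that the last term tends to zero. Expanding the determinants writes $F'$ as a sum of $e^{O(L\ln L)}$ terms. Up to a relabeling and a constant of size $e^{O(L\ln L)}$, each term is
\be\label{term}
\int d\bx\,\Psi'_{\bmm}(L\bx)\,\frac{e^{-iL\Phi(\kappa)}}{\prod_a(k_{m_a}-\Lambda_a+ic/2)}\, ,\qquad\Phi(\kappa)=\bk\cdot\bx-\frac1L\sum_a\sum_{j<m_a}\theta(k_j-\Lambda_a)\, .
\ee
Note that $\nabla\Phi=Z$. In the tube $|\mathrm{Im}\,\kappa|\le c/8$ we have $|\mathrm{Im}(k_j-\Lambda_a)|\le c/4$. There the integrand is analytic and each denominator is at least $c/4$ in modulus. The Hessian of $\Phi$ has absolute row sums $O(d/L)$, so its norm is at most $C$.

Fix $\bx$ and put $w=z-Z(\kappa,\bx,\bmm)$. In the overlap with $G_{\kappa,z}$ shift the contour to $\kappa'=\kappa+\xi+i\eta$, with $\xi$ real and $\eta=(c/8)w/|w|$. The bound on the Hessian gives $\mathrm{Im}\,\Phi(\kappa')\le\eta\cdot Z+C(|\xi|+1)$. The real part of the total exponent is therefore
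\[
-\frac L2|\xi|^2+\frac L2|\eta|^2-L\eta\cdot z+L\,\mathrm{Im}\,\Phi(\kappa')\le-\frac L2|\xi|^2+CL(|\xi|+1)-\frac{cL}8|w|\, .
\]
On $\mathcal A$, no $(\bx,\bmm)$ contributing to (\ref{term}) is a preimage, so $|w|>L^{1/4}$. After integration over $\xi$, the overlap of (\ref{term}) with $G_{\kappa,z}$ is at most
\[
e^{O(L\ln L)}\,e^{-cL^{5/4}/16}\int d\bx\,|\Psi'_{\bmm}(L\bx)|\,e^{-cL|w|/16}\, .
\]
At fixed $\kappa$ we have $w=z-(\bx,0)-\mathrm{const}$. The integrals of $e^{-cL|w|/16}$ over $\bx$ and over $z$ are both at most $e^{O(L\ln L)}$. By the Schur test, the same bound holds for the $L^2(dz)$ norm of the last integral. The integration over $\kappa$ contributes a volume $(2L^2)^d$. The last term of (\ref{tri}) is thus at most $\exp[O(L\ln L)-cL^{5/4}/16]$, which tends to zero. \hfill$\square$

\medskip
The estimate is small enough to absorb the factorial number of terms in the Bethe wavefunction, so no cancellation between them is needed.

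\section{Time evolution of the momentum distributions}\label{s5}

The matrices $R_P(\bk)=\mathcal J(\bk)^\dagger\mathcal J(P\bk)$ are unitary. For $\bk\in W$ define
\be
\Psi^{\rm out}(\bk)=\sqrt{N!}\,\mathcal J(\bk)^\dagger F(\bk,\cdot)=\sum_P(-1)^PR_P(\bk)\hat\Psi(P\bk)\, .
\ee
The map $\Psi\mapsto\Psi^{\rm out}$ is an isometry, so it is inverted by its adjoint. Using (b), we obtain for $\bx\in W$
\be
\Psi(\bx,t)=\sum_P\frac{(-1)^P}{(2\pi)^{N/2}}\int_Wd\bk\,e^{i(P\bk)\cdot\bx-i\bk^2t}R_P(\bk)^\dagger\Psi^{\rm out}(\bk)\, .
\ee
Each term is a free wave packet with momenta in the wedge $PW$. For a free packet the distribution of $\bx/2t$ tends to that of the momentum. As $t\to+\infty$, the terms with $P\ne1$ therefore have vanishing norm inside $W$, and the term $P=1$ has vanishing norm outside $W$. Thus $\Psi(t)$, extended by zero, differs by $o(1)$ in norm from the free packet with Fourier transform $e^{-i\bk^2t}\Psi^{\rm out}$ supported in $W$.

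The full wavefunction is obtained by (anti)symmetrization, which commutes with the Fourier transform. So the joint probability density of the ordered momenta $\bk$ and of the places $\bmm$ of the bosons among them converges in $L^1$ to $|\Psi^{\rm out}_{\bmm}(\bk)|^2$. This proves that the limits $n^L_\alpha$ exist and that $n_B^L+n_F^L=n^L$.

If $k_r\le p<k_{r+1}$, the number of bosons with momentum at most $p$ is the total occupation of $e_1,\dots,e_r$. The isometry $\mathcal J(\bk)$ sends these orbitals to $\varphi_1,\dots,\varphi_r$. Equation~(\ref{proj}) then gives
\be\label{exact}
\int_{-\infty}^pn_B^L(k)\,dk=\Big\langle F\Big|\sum_{a=1}^M\Pi^{(a)}\Big|F\Big\rangle\, ,\qquad\Pi=\Theta(\hat s)-\Theta\big(\hat s-\tau^L(\Lambda)\big)\, ,\qquad\tau^L(\Lambda)=\frac{2\pi}L\sum_{j:\,k_j\le p}K(k_j-\Lambda)\, ,
\ee
where $\Pi^{(a)}$ acts on $\Lambda_a$. This formula is exact for every $N$, $M$, $c$ and every initial state.

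\section{Analytical derivation of dynamical fermionization}\label{s6}

\subsection{Phase-space distribution of the trapped gas}

We call a pair of finite positive measures $\rho'(dx,dk)$, $\sigma'(dx,d\Lambda)$ on $\Omega\times\mathbb R$ \emph{admissible} if
\be\label{adm}
\rho'\le\frac1{2\pi}+K*\sigma'\, ,\qquad\sigma'\le K*\rho'\, ,
\ee
where $1/2\pi$ stands for $dx\,dk/2\pi$. We denote their masses by $|\rho'|$ and $|\sigma'|$ and put $\mathcal E(\rho')=\int(k^2+V)\,d\rho'$. Appendix~\ref{aB} shows that the solution $(\rho,\sigma)$ of (\ref{ly}) is the unique admissible minimizer of $\mathcal E(\rho')-\mu|\rho'|+h|\sigma'|$. In particular,
\be\label{var}
\mathcal E(\rho')\ge e+h(\nu_B-|\sigma'|)\qquad\mbox{if }|\rho'|=\nu\, ,
\ee
with equality only for $(\rho,\sigma)$.

Let $\omega$ be the image of $\sigma_x(\Lambda)\,dx\,d\Lambda$ under $(x,\Lambda)\mapsto(T(x,\Lambda),\Lambda)$. Since $2\pi\sigma_x=\Theta(A(x)-|\Lambda|)\,\partial_xT$, we have
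\be\label{omega}
d\omega=\Theta\big(A(x)-|\Lambda|\big)\,\frac{ds\,d\Lambda}{2\pi}\, ,\qquad s=T(x,\Lambda)\, .
\ee
To a point $(\kappa,z)$ of phase space we assign the energy $\mathcal E_L=L^{-1}\sum_jk_j^2+U(\kappa,z)$.

\medskip
\textbf{Lemma 2.} \textit{Every sequence of points $(\kappa,z)\in\mathcal P_L$, $L\to\infty$, satisfies $\liminf\mathcal E_L\ge e$. If $\mathcal E_L\to e$, then weakly}
\be\label{conv}
\frac1L\sum_j\delta_{k_j}\to g(k)\,dk\, ,\qquad\frac1L\sum_a\delta_{(s_a,\Lambda_a)}\to\omega\, .
\ee

\textit{Proof.} We may assume that $\mathcal E_L$ converges to a finite limit. Choose a minimizing preimage, relabel accordingly, and set
\[
\rho^L=\frac1L\sum_j\delta_{(x_j,k_j)}\, ,\qquad\sigma^L=\frac1L\sum_a\delta_{(x_{m_a},\Lambda_a)}\, .
\]
The energy bound makes $\rho^L$ tight, and the $x$ marginal of $\sigma^L$ is bounded by that of $\rho^L$. Along a subsequence $\rho^L\to\rho'$ weakly and $\sigma^L\to\sigma'$ vaguely. Here $|\rho'|=\nu$ and $|\sigma'|\le\nu_B$, since mass could escape to $|\Lambda|=\infty$. Define
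\[
Y^L(x,k)=x-2\pi\int_{x'>x}K(k-\Lambda)\,\sigma^L(dx',d\Lambda)\, ,\qquad T^L(x,\Lambda)=2\pi\int_{x'<x}K(k-\Lambda)\,\rho^L(dx',dk)\, ,
\]
and let $Y',T'$ be the same expressions with $\sigma',\rho'$. The kernel $K$ is Lipschitz and vanishes at infinity. So $Y^L\to Y'$ and $T^L\to T'$, locally uniformly in the rapidity, whenever $x$ is not an atom of the $x$ marginal of $\rho'$.

Take two such points $x_-<x_+$. By (\ref{Z}),
\begin{align}
Y^L(x_-,k_j)&\le Y_j\le Y^L(x_+,k_j)&&\mbox{if }x_-<x_j<x_+\, ,\nonumber\\
T^L(x_-,\Lambda_a)&\le T_a\le T^L(x_+,\Lambda_a)&&\mbox{if }x_-<x_{m_a}<x_+\, .\label{sandwich}
\end{align}
Since $|z-Z|\le L^{1/4}$, all but $L^{3/4}$ components of $z-Z$ are at most $L^{-1/8}$ in modulus. For every bounded open interval $I$, the Pauli bound (\ref{pauli}) therefore gives
\begin{align*}
\rho'\big((x_-,x_+)\times I\big)&\le\frac1{2\pi}\int_I\left[Y'(x_+,k)-Y'(x_-,k)\right]dk\, ,\\
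\sigma'\big((x_-,x_+)\times I\big)&\le\frac1{2\pi}\int_I\left[T'(x_+,\Lambda)-T'(x_-,\Lambda)\right]d\Lambda\, .
\end{align*}
These are the inequalities (\ref{adm}) evaluated on rectangles, so $(\rho',\sigma')$ is admissible. Lower semicontinuity and (\ref{var}) give $\lim\mathcal E_L\ge\mathcal E(\rho')\ge e$.

If $\mathcal E_L\to e$, equality holds in (\ref{var}), and every limit point is $(\rho,\sigma)$. No mass is lost, so $\sigma^L$ also converges weakly. The first limit in (\ref{conv}) follows. As $T$ is continuous and $T^L$ is monotone in $x$, we have $T^L\to T$ locally uniformly in both variables. By (\ref{sandwich}), $s_a=T(x_{m_a},\Lambda_a)+o(1)$ for all but $o(L)$ values of $a$. This gives the second limit. \hfill$\square$

\medskip
Now let $\Psi$ be as in the Theorem. Appendix~\ref{aC} shows that $E_0(L)\le Le+o(L)$. We use (b) for the kinetic term and integrate (\ref{lem1}) over $0\le U_0\le e+1$, which gives
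\be
\mathbb E\min(\mathcal E_L,e+1)\le\frac{\langle H\rangle}L+\frac N{2L^2}+\mathbb E\min(U,e+1)\le\frac{\langle H_L\rangle}L+o(1)\le e+o(1)\, .
\ee
On the other hand $\mathcal E_L\ge0$ everywhere, and Lemma~2 gives $\mathcal E_L\ge e-o(1)$ uniformly on $\mathcal P_L$. It follows that $E_0(L)/L\to e$ and that $\mathcal E_L\to e$ in probability. By Lemma~2, the limits (\ref{conv}) hold in probability.

The limit of the energy holds for every $V$, and the minimizer is unique. Adding a small compactly supported perturbation to $V$ and differentiating the minimum shows, in the usual way, that the total density of $\Psi$ at the point $Lx$ converges weakly to $\bar\rho(x)$. This proves Property (0).

\subsection{The bosonic and fermionic distributions}

Suppose that we measure $\bk$ sharply and use coherent states only for the pseudo-spin fermions. Adding Gaussian noise of variance $1/(2L)$ to each $k_j$ reproduces the $(\bk,\bL,\bm s)$ marginal of $\mathbb P$. So (\ref{conv}) holds in probability for this measurement too. Taking the expectation of the first limit gives $n^L/L\to g$ weakly, which is Property (1).

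It remains to evaluate (\ref{exact}). Given $\bk$, let $\gamma$ be the one-body density matrix of the pseudo-spin fermions, with $0\le\gamma\le1$ and $\mathrm{Tr}\,\gamma=M$. Let $|\zeta\rangle$ be the one-particle coherent state at $\zeta=(s,\Lambda)$, put $d\zeta=L\,ds\,d\Lambda/2\pi$, and let $D=\{0<s<\tau^L(\Lambda)\}$. Both $\mathrm{Tr}\,\Pi$ and $\int_Dd\zeta$ equal the number of $k_j\le p$. The Cauchy-Schwarz inequality gives
\be\label{cs}
\Big|\mathrm{Tr}\,\gamma\Pi-\int_D\langle\zeta|\gamma|\zeta\rangle\,d\zeta\Big|^2\le\mathrm{Tr}\,\gamma^2\int\big\|\big(\Pi-\bm 1_D(\zeta)\big)|\zeta\rangle\big\|^2d\zeta\le2M\int_D\langle\zeta|1-\Pi|\zeta\rangle\,d\zeta\, .
\ee
Here $1-\Pi=\Theta(-\hat s)+\Theta(\hat s-\tau^L)$. The derivative of $\tau^L$ is bounded by $C$. In the state $|\zeta\rangle$, the operators $\hat s$ and $\hat s-\tau^L$ therefore have mean square deviations at most $C/L$ from the numbers $s$ and $s-\tau^L(\Lambda)$. For $\zeta\in D$, Chebyshev's inequality gives
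\[
\langle\zeta|1-\Pi|\zeta\rangle\le\min\Big\{1,\ \frac C{Ls^2}+\frac C{L(\tau^L(\Lambda)-s)^2}\Big\}\, .
\]
The right side of (\ref{cs}) is then at most $CL^2\int\min\{\tau^L(\Lambda),L^{-1/2}\}\,d\Lambda$.

By (\ref{conv}), $\tau^L\to\tau(p,\cdot)$ in probability, both locally uniformly and in $L^1$. The last integral is bounded by $2\pi N/L$ and tends to zero in probability. Averaging over $\bk$, we find
\be
\frac1L\int_{-\infty}^pn^L_B(k)\,dk=\frac1L\,\mathbb E\,\#\{a:0<s_a<\tau^L(\Lambda_a)\}+o(1)\ \longrightarrow\ \omega\{0<s<\tau(p,\Lambda)\}\, .
\ee
The last step uses (\ref{conv}) and the absolute continuity of $\omega$. In (\ref{omega}) we now substitute $s=\tau(k,\Lambda)$, so that $x=X(k,\Lambda)$ and $ds=2\pi K(k-\Lambda)g(k)\,dk$. The result is $\int_{-\infty}^pg_B(k)\,dk$. The fermionic distribution follows from $n_F^L=n^L-n_B^L$. This proves Property (2) and completes the proof of the Theorem.

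\section{Box, harmonic trap and strong coupling}\label{s7}

\textit{Box.} For $V=0$ on $[0,1]$, the quantities $\rho$, $\sigma$, $Q$ and $A$ do not depend on $x$. Equation~(\ref{main}) becomes
\be\label{box}
g_B(p)=\frac{\rho(p)}\pi\left[\arctan\frac{2(A-p)}c+\arctan\frac{2(A+p)}c\right]\, ,\qquad g_F(p)=\rho(p)-g_B(p)\, .
\ee
The bracket is strictly decreasing in $|p|$. A uniform mixture therefore partially separates during the expansion: bosons are overrepresented at small momenta and fermions near $\pm Q$. The pseudo-spin Fermi boundary can be read off the boson fraction at zero momentum, since $A=(c/2)\tan[\pi g_B(0)/2g(0)]$.

\textit{Harmonic trap.} Let $V=x^2$. We claim that for every finite $c$ the function $g$ is not a rescaled copy of $\bar\rho$. The identity $g_\alpha(p)\propto$ (initial density of $\alpha$ at $\lambda p$) therefore cannot hold for both components with any scale $\lambda$.

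The functions $u_x$ and $v_x$ decrease with $|x|$. Since $h>0$ and $\nu_B>0$, the bosons occupy a core $|x|<x_B$ with $0<x_B<\sqrt\mu$, and $(K*u_{x_B})(0)=h$. For $0<x<x_B$, Eq.~(\ref{dressed}) gives $u_x\ge u_{x_B}+x_B^2-x^2$ on the support of $u_{x_B}$. Hence $(K*u_x)(0)-h\ge C(x_B-x)$. The function $K*u_x$ is even and has a bounded second derivative, so $A(x)\ge C\sqrt{x_B-x}$. From (\ref{ly}),
\[
\bar\rho(x)=\frac{Q(x)}\pi+\int_{-Q(x)}^{Q(x)}(K*\sigma_x)\,dk\ge\bar\rho(x_B)+C\sqrt{x_B-x}\, .
\]
Thus $\bar\rho$ is not Lipschitz at an interior point of its support.

In contrast, for $|p|<Q(0)$ we have $g(p)=\int_{-x_p}^{x_p}[1/2\pi+(K*\sigma_x)(p)]\,dx$, where $x_p>0$ solves $x^2-(K*v_x)(p)=\mu-p^2$. The left side grows at least as fast as $x^2$ and is Lipschitz in $p$. So $x_p^2$ is Lipschitz in $p$, and $g$ is locally Lipschitz throughout the interior of its support. This proves the claim.

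\textit{Strong coupling.} Let $c\to\infty$ in (\ref{main}) at fixed $V$, $\nu$ and $\nu_B$. The bound $\bar\rho\ge[\mu-V]_+^{1/2}/\pi$ keeps $\mu$ bounded, and with it $Q$ (Appendix~\ref{aB}). Both $K$ and $K*K$ are $O(1/c)$, so $u_x\to[\mu_0-V-k^2]_+$. The functions $\bar\rho$ and $g$ tend to those of free fermions,
\[
\bar\rho_{FF}(x)=\frac1\pi[\mu_0-V(x)]_+^{1/2}\, ,\qquad g_{FF}(p)=\int_\Omega\frac{dx}{2\pi}\,\Theta\big(\mu_0-V(x)-p^2\big)\, ,
\]
with $\mu_0$ fixed by $\nu$. Since $|K'/K|\le2/c$, we have $K(k-\Lambda)=K(\Lambda)[1+O(1/c)]$ for bounded $k$, uniformly in $\Lambda$. The rapidity $\Lambda$ then drops out of (\ref{match}).

In the variable $\lambda=\theta(\Lambda)$ we have $K(\Lambda)\,d\Lambda=d\lambda/2\pi$ and $K(\Lambda)=(2/\pi c)\cos^2(\lambda/2)$. The condition $|\Lambda|<A(x)$ becomes $\cos^2(\lambda/2)[\mu_0-V(x)]^{3/2}>\mu_1^{3/2}$, where $\mu_1^{3/2}$ is a limit point of $3\pi ch/8$. Dominated convergence gives
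\be\label{strong}
g_B(p)\to f(X(p))\,g_{FF}(p)\, ,\qquad f(x)=\frac2\pi\arccos\min\Big\{1,\Big[\frac{\mu_1}{\mu_0-V(x)}\Big]^{3/4}\Big\}\, ,
\ee
where $\int^{X(p)}\bar\rho_{FF}\,dx=\int^pg_{FF}\,dk$. The constant $\mu_1$ is uniquely fixed by $\int f\bar\rho_{FF}\,dx=\nu_B$. The function $f$ is the local boson fraction found in \cite{ID}.

For $V=x^2$ we have $g_{FF}=\bar\rho_{FF}$ and $X(p)=p$. Each momentum distribution then has the shape of the corresponding initial density, in agreement with \cite{Alam,Patu}. The constant fraction $f=\nu_B/\nu$ of \cite{Patu} is obtained in the box. In a harmonic trap a constant fraction describes one of the degenerate ground states at $c=\infty$, while the limit from finite $c$ (taken after $L\to\infty$) selects (\ref{strong}).

\section{Conclusions}\label{s8}

We have derived the asymptotic momentum distribution of each component of the integrable BFM for every repulsive coupling and every shape of a slowly varying trap. The derivation starts from the Schr\"odinger equation and justifies the LDA along the way. The charge rapidities determine the total distribution, and the pseudo-spin rapidities determine how it is shared. Component-selective imaging after a one-dimensional expansion therefore probes the second level of the nested Bethe ansatz.

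The finite-size formula (\ref{exact}) holds for any initial state. Our evaluation of it is restricted to states with subextensive excitation energy, and so does not cover positive temperatures. It also uses the determinant form of the pseudo-spin wavefunction, which is not available for the Gaudin-Yang gas.

\appendix

\section{Normalization of the transform}\label{aA}

We adapt the contour argument known for the delta Bose gas \cite{HO,TW}. The map (\ref{F}) is bounded, so it suffices to take $\Psi$ smooth and compactly supported in the open wedge. A change of variables gives
\be\label{norm}
\|F\|^2=\sum_P(-1)^P\int_{\mathbb R^N}d\bk\,\big\langle\hat\Psi(\bk)\big|R_P(\bk)\hat\Psi(P\bk)\big\rangle\, .
\ee
The term $P=1$ equals $\|\Psi\|^2$. We show that the others vanish.

By (\ref{sym}), exchanging $k_j$ and $k_{j+1}$ multiplies $\mathcal J(\bk)$ on the right by
\[
1-E_j+S(k_{j+1}-k_j)E_j\, ,\qquad S(q)=\frac{ic-q}{ic+q}=-1+2c\int_0^\infty e^{(iq-c)y}\,dy\, .
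\]
Write $P$ as a shortest product of neighboring exchanges. Then $R_P$ is a product of such matrices, with one argument $k_l-k_i$ for each pair $i<l$ whose order is reversed in $(P_1,\dots,P_N)$.

For $P\ne1$ let $r$ be the largest index with $P_r\ne r$. Then $i=P_r<r$, and $r=P_j$ for some $j<r$. The label $r$ is reversed only with smaller labels, and the label $i$ only with larger ones. So $k_r$ enters the arguments of $S$ only with a plus sign, and $k_i$ only with a minus sign. The finite measure $\int e^{i\bk\cdot\bm\xi}R_P(\bk)\,d\bk$ is therefore supported in $\{\xi_r\le0\le\xi_i\}$.

In (\ref{norm}) this measure is evaluated at $\xi_r=x_r-x'_j$ and $\xi_i=x_i-x'_r$, with $\bx,\bx'\in W$. But $\xi_r-\xi_i=(x_r-x_i)+(x'_r-x'_j)>0$, which lies outside the support. Hence $\|F\|=\|\Psi\|$.

\section{The variational problem}\label{aB}

\textit{Dressed energies.} Let $h\ge0$. Consider continuous functions with $0\le u\le u_*$ that vanish for $|k|\ge Q_*=\sqrt{\mu+u_*}$. On functions with this support, convolution with $K*K$ has norm $q=(2/\pi)\arctan(Q_*/c)<1$ in the supremum norm. For large $u_*$ we have $\mu+qu_*\le u_*$. The map
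\[
u\mapsto\left[\mu-V(x)-k^2+K*[K*u-h]_+\right]_+
\]
then preserves this set and is a contraction. So (\ref{dressed}) has a unique bounded solution. It is continuous and nondecreasing in $\mu-V(x)$, and vanishes exactly when $V(x)\ge\mu$.

The map also preserves the class of even functions that are nonincreasing in $|k|$. Consequently
\[
\epsilon=k^2+V(x)-\mu-K*v_x\, ,\qquad\phi=h-K*u_x
\]
are strictly increasing in $|k|$ and $|\Lambda|$ respectively, the latter provided $u_x\ne0$. This defines $Q(x)$ and $A(x)$, which are continuous for $h>0$. Since $\int_{-Q_*}^{Q_*}K<1$, Eqs.~(\ref{ly}) define a contraction in total variation. They have a unique solution, even among finite measures on $\Omega\times\mathbb R$. It is given by a positive Neumann series and is admissible.

\textit{The minimizer.} We have $\epsilon=[\epsilon]_+-u$ and $\phi=[\phi]_+-v$. Since $K$ is even, every admissible pair satisfies
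\begin{align}
\mathcal E(\rho')-\mu|\rho'|+h|\sigma'|={}&-\iint u\,\frac{dx\,dk}{2\pi}+\int[\epsilon]_+\,d\rho'+\int[\phi]_+\,d\sigma'\nonumber\\
&+\int u\,d\Big(\frac1{2\pi}+K*\sigma'-\rho'\Big)+\int v\,d\big(K*\rho'-\sigma'\big)\, .
\end{align}
The last four terms are nonnegative, and they vanish for the solution of (\ref{ly}).

Conversely, suppose that they vanish. By (\ref{adm}), the conditional distributions of $k$ and $\Lambda$ at given $x$ are absolutely continuous, so the isolated zeros of $\epsilon$ and $\phi$ carry no weight. On the set of $x$ with $u_x=0$ we get $\rho'=0$, and hence $\sigma'=0$. Elsewhere the four conditions are exactly (\ref{ly}). The minimizer is therefore unique.

\textit{Choice of $\mu$ and $h$.} Let $e(\nu,\nu_B)$ be the infimum of $\mathcal E$ over admissible pairs with masses $\nu$ and $\nu_B$. It is finite for $0\le\nu_B\le\nu$: take $\rho'=1/2\pi$ on a rectangle and $\sigma'=(\nu_B/\nu)K*\rho'$. It is attained, because an energy bound makes $\rho'$ tight, and then also $\sigma'\le K*\rho'$. It is convex, because (\ref{adm}) is linear. It is nonincreasing in $\nu_B$, because $\sigma'$ can be increased towards $K*\rho'$.

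At a point with $0<\nu_B<\nu$ there is thus a subgradient $(\mu,-h)$ with $h\ge0$. The constrained minimizer also minimizes $\mathcal E-\mu|\rho'|+h|\sigma'|$, so it is the solution of (\ref{ly}). If $h=0$, then $A=\infty$ wherever $u_x\ne0$, which gives $\nu_B=\nu$. Hence $h>0$.

\section{Upper bound for the ground-state energy}\label{aC}

\textit{Homogeneous states.} Take a solution of (\ref{ly}) at one point, with $Q>0$, $A<\infty$ and densities $\bar\sigma<\bar\rho$. On a ring of length $\ell$ place $N'=\lfloor\bar\rho\ell\rfloor$ particles, of which $M'=\lfloor\bar\sigma\ell\rfloor$ are bosons. Consider the Bethe equations \cite{LY,ID}
\be\label{bae}
\ell k_j+\sum_a\theta(k_j-\Lambda_a)=\pi(2j-N'-1)\, ,\qquad\sum_j\theta(\Lambda_a-k_j)=\pi(2a-M'-1)\, .
\ee
By monotonicity, the second set determines $\bL$ continuously from $\bk$. The first determines $\bk$ continuously from $\bL$, with $|k_j|\le\pi(N'+M')/\ell$. Both maps preserve reflection symmetry, so Brouwer's theorem gives a symmetric solution. Its $k_j$ are distinct, and so are its $\Lambda_a$.

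The function (\ref{chi}) is then nonzero. Its plane waves are independent, and the matrix $\varphi_j(\Lambda_a)$ has rank $M'$ because the $\varphi_j$ span the polynomials of degree less than $N'$ over a common denominator. For $\bk'=(k_2,\dots,k_{N'},k_1)$ we have
\[
\varphi_j(\Lambda|\bk)=\beta(k_1-\Lambda)\varphi_{j-1}(\Lambda|\bk')\ \ (j\ge2)\, ,\qquad\varphi_1(\Lambda|\bk)=\beta(k_1-\Lambda)\varphi_{N'}(\Lambda|\bk')/\mathcal B_{N'}(\Lambda)\, .
\]
By (\ref{bae}), $\mathcal B_{N'}(\Lambda_a)$ and $e^{ik_j\ell}\prod_a\beta(k_j-\Lambda_a)$ are signs independent of $a$ and $j$. So $\chi$ is an eigenfunction on the ring with energy $\sum_jk_j^2$, periodic or antiperiodic for each component.

As $\ell\to\infty$ the roots stay bounded, because $\bar\sigma<\bar\rho$. Along a subsequence their empirical measures converge, and so do the counting functions in (\ref{bae}), divided by $\ell$, together with their derivatives. The quantum numbers are consecutive. The limit therefore solves (\ref{ly}) with some boundaries $Q',A'$ and with the given densities.

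The densities determine the boundaries. By the Neumann series, $\rho$ and $\sigma$ are nondecreasing in $Q$ and $A$. Moreover $\bar\rho$ is strictly increasing in $Q$, and $\bar\sigma$ in $A$. Integrating (\ref{ly}) gives
\[
\bar\rho-\bar\sigma=\int dk\,\rho(k)\int_{|\Lambda|>A}d\Lambda\,K(k-\Lambda)=\frac Q\pi-\int d\Lambda\,\sigma(\Lambda)\int_{|k|>Q}dk\,K(k-\Lambda)\, .
\]
The first form is strictly increasing in $Q$, and the second is nonincreasing in $A$. If $Q'>Q$, equality of $\bar\rho$ forces $A'<A$, and then $\bar\rho-\bar\sigma$ would be larger. The case $Q'<Q$ is symmetric. Hence $Q'=Q$ and $A'=A$, and the energy per length tends to $\int k^2\rho\,dk$.

\textit{Localization.} We use a standard construction \cite{Rob}. Choose a real function $\psi$ supported in $[0,\ell+\sqrt\ell]$ with $\sum_n\psi(x+n\ell)^2=1$ and $\sum_n\psi'(x+n\ell)^2=O(1/\ell)$. Multiply the (anti)periodic extension of the eigenfunction by $\prod_j\psi(x_j)$. The norm is unchanged and the kinetic energy increases by $O(1)$. The interaction energy does not increase, since $\delta(x)\le\sum_n\delta(x+n\ell)$.

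\textit{The trap.} Fix a small $\eta>0$. Cover $\{V<\mu\}$ by finitely many nonoverlapping intervals in $\Omega$ of length at most $\delta$, and dilate them by $L$. Fill a fraction $1-\eta$ of each with the localized state that corresponds to its midpoint, leaving it empty if $V\ge\mu$ there.

The densities and the kinetic energy density are continuous in $x$. For small $\delta$ and large $L$ the energy is therefore at most $L(e+C\eta)$, and each component lacks between $0$ and $C\eta L$ particles. We put the missing particles in separate intervals of length of order one in the unused space, at a cost $O(\eta L)$. Letting $\eta\to0$ gives $\limsup E_0(L)/L\le e$.

\section{Finite expansion times}\label{aD}

Suppose that initially $\sum_j\langle x_j^2\rangle=O(L^3)$, as is the case for the box and the harmonic trap. We apply the pseudo-conformal estimate \cite{GV}. Let $H_{\rm int}\ge0$ be the interaction term, let $p_j=-i\partial_j$, and put
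\[
\mathcal K(t)=\sum_j\langle(x_j-2tp_j)^2\rangle_t+4t^2\langle H_{\rm int}\rangle_t\, .
\]
The interaction is homogeneous of degree $-1$, so the virial identity gives $\dot{\mathcal K}=4t\langle H_{\rm int}\rangle_t$. The bound $\dot{\mathcal K}\le4t\langle H\rangle$ gives $\mathcal K(L)=O(L^3)$. The bound $\dot{\mathcal K}\le\mathcal K/t$ then gives $\sum_j\langle(p_j-x_j/2t)^2\rangle_t=O(L^2/t)$ for $t\ge L$.

Let $f$ be smooth and compactly supported, and let the following sums run over the component $\alpha$. By the Cauchy-Schwarz inequality,
\[
\frac d{dt}\sum_j\langle f(x_j/2t)\rangle_t=\frac1t\,\mathrm{Re}\sum_j\langle f'(x_j/2t)(p_j-x_j/2t)\rangle_t=O\big((L/t)^{3/2}\big)\, .
\]
Duhamel's formula gives $\|(e^{i\lambda p_j}-e^{i\lambda x_j/2t})\Psi(t)\|\le|\lambda|\,\|(p_j-x_j/2t)\Psi(t)\|+\lambda^2/4t$. Fourier expanding $f$, we see that $\sum_j\langle f(p_j)\rangle_t$ and $\sum_j\langle f(x_j/2t)\rangle_t$ differ by $O(L^{3/2}t^{-1/2})$. Integrating the derivative from $t$ to $\infty$, we obtain
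\be
\frac1L\int f(p)\left[n_\alpha(p,t)-n^L_\alpha(p)\right]dp=O\big(\sqrt{L/t}\,\big)\, .
\ee
So (\ref{thm}) also holds for $n_\alpha(k,t)$ whenever $t/L\to\infty$.

\end{document}
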